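\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large Edge-decompositions of $O(m)$-edge-connected graphs into almost any tree of size $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $C$ such that, for almost all labelled trees $T$ of size $m$, every $Cm$-edge-connected simple graph of size divisible by $m$ can be edge-decomposed into copies of $T$. Nothing further is assumed about the degrees, the girth, or the order of the graph, and the bound is best possible up to the value of $C$. For these trees, this removes the exponential minimum degree condition from a theorem of Hasanvand (2022). The proof works for an explicit class of trees, which also contains the complete $k$-ary trees for each fixed $k$.
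\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $d_G(v)$ for the degree of a vertex $v$ in a graph $G$, and $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree. The {\it size} of a graph is its number of edges. A {\it factor} is a spanning subgraph, and it is {\it even} if all its degrees are even. An {\it arc} $vu$ is an ordered pair of adjacent vertices, with {\it tail} $v$ and {\it head} $u$. For a real function $f$ and a subset $A$ of its domain, we put $f(A)=\sum_{a\in A}f(a)$. A {\it $T$-edge-decomposition} of $G$ is a partition of $E(G)$ into isomorphic copies of $T$. For a tree $T$ of size $m$, let $k_T$ be the least $k$ such that all $k$-edge-connected graphs of size divisible by $m$ have a $T$-edge-decomposition.

Bar\'at and Thomassen (2006)~\cite{BT} conjectured that $k_T$ always exists. This was settled by Bensmail, Harutyunyan, Le, Merker, and Thomass\'e (2017), whose proof gives a factorial bound.

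\begin{thm}[\cite{BHLMT}]\label{thm:BHLMT}
The number $k_T$ is finite for every tree $T$.
\end{thm}

Hasanvand (2022) showed that linear edge-connectivity is enough if the minimum degree is exponential, or if the girth exceeds the diameter of $T$. His first result reads as follows, and it gives $k_T\le 2^{200m}$.

\begin{thm}[\cite{H}]\label{thm:H}
For a tree $T$ of size $m$, all $88m$-edge-connected graphs with size divisible by $m$ and minimum degree at least $2^{200m}$ have a $T$-edge-decomposition.
\end{thm}

The best one can hope for is $k_T=O(m)$. Indeed, for $m\ge4$, take $K_m$ and delete a perfect matching if $m$ is even. This graph is $(m-2)$-edge-connected, has size divisible by $m$, and has too few vertices to contain $T$. Hence $k_T\ge m-1$. A linear upper bound is known for stars~\cite{LTWZ,Hmod}. Degrees linear in $m$ are also known to suffice in special host graphs. Drmota and Llad\'o (2014)~\cite{DL} decomposed $K_{2m,2m}$ into almost every tree of size $m$, and Montgomery, Pokrovskiy, and Sudakov~\cite{MPS} decomposed $K_{2m+1}$ into every large one.

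Here we obtain a linear bound for arbitrary host graphs and almost all trees. A {\it branch} of $T$ consists of an edge $tt'$ and the component of $T-tt'$ containing $t'$. Its {\it base} is $t$, and its {\it height} is the largest distance from $t$ to one of its vertices. Branches are {\it independent} if no non-base vertex of one lies in another. For $0<\gamma\le1/2$, we call a tree $T$ of size $m$ {\it $\gamma$-bushy} if
\begin{itemize}
\item $\Delta(T)\le\sqrt m$, and
\item for every integer $h$ with $1\le h\le\gamma\ln m$, it has at least $\gamma^hm$ independent branches of height $h$ whose non-base vertices have degree at most $1/\gamma$.
\end{itemize}

\begin{thm}\label{thm:main}
For every $\gamma\in(0,1/2]$ there is a constant $C$ such that the following holds. If $T$ is a $\gamma$-bushy tree of size $m$, then every $Cm$-edge-connected graph of size divisible by $m$ has a $T$-edge-decomposition.
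\end{thm}

\begin{cor}\label{cor:main}
There is an absolute constant $C$ such that a uniformly random labelled tree $T$ of size $m$ satisfies $m-1\le k_T\le Cm$ with probability tending to $1$ as $m\to\infty$. Also, for each fixed $k\ge2$, the complete $k$-ary trees satisfy $k_T=\Theta(m)$.
\end{cor}

We do not prove a linear bound for all trees; see Remark~\ref{rem:end}.

The proof of Theorem~\ref{thm:main} does not use homomorphic copies. We first set aside copies of $T$ with some leaves missing, so that many missing leaves are attached at {\it every} vertex (Sections~\ref{sec:packings} and~\ref{sec:sockets}). Next we delete whole copies of $T$ until the remaining edges can be oriented to match the missing leaves exactly (Section~\ref{sec:orient}). Finally we insert these leaves (Section~\ref{sec:final}). Finishing with the leaves is a known strategy in dense host graphs; see~\cite{DL} and Allen, B\"ottcher, Clemens, and Taraz~\cite{ABCT}. The main work here is to carry out the first two steps in graphs that may be sparse and very irregular.

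\section{Basic tools: orientations, sampling, and clique complexes}

We begin with Hasanvand's bounded version of the orientation theorem of Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ}.

\begin{thm}[\cite{Hmod}]\label{thm:mod}
Let $G$ be $(3m-3)$-edge-connected, and let $f:V(G)\to\mathbb Z$ satisfy $f(V(G))\equiv|E(G)|\pmod m$. Then $G$ has an orientation in which $d^+_G(v)\equiv f(v)\pmod m$ and $|d_G^+(v)-d_G(v)/2|<m$ for all $v$.
\end{thm}

The next lemma supplies a factor with small degrees to which this theorem can be applied.

\begin{lem}\label{lem:R}
For every $\zeta>0$ there is $C$ such that every $Cm$-edge-connected graph $G$ has edge-disjoint even factors $R_1$ and $R_2$, where $R_1$ is $(3m-3)$-edge-connected, $R_2$ is connected, and $d_{R_1\cup R_2}(v)\le\zeta d_G(v)$ for all $v$.
\end{lem}
\begin{proof}
By \cite[Theorem 2.3]{H}, a $2k$-edge-connected graph $F$ decomposes into a factor containing $k$ edge-disjoint spanning trees and a factor that can be oriented with out-degrees at least $\lfloor d_F(v)/2\rfloor-k$. The first factor is $k$-edge-connected and has degrees at most $d_F(v)/2+2k$.

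Choose $j\ge1$ with $(2j+1)2^{-j}\le\zeta$, put $C=3\cdot2^j$, and apply this $j$ times. We obtain $3m$ edge-disjoint spanning trees whose union has degrees at most $2^{-j}(d_G(v)+2jCm)\le\zeta d_G(v)$. Put $3m-3$ of them into $R_1$ and one into $R_2$. Suitable subforests of the last two trees make $R_1$ and $R_2$ even.
\end{proof}

We use two forms of the Local Lemma. The second goes back to the work of Erd\H os and Spencer~\cite{ES} on Latin transversals.

\begin{thm}[see \cite{AS} and {\cite[Theorem 1.1]{HS}}]\label{thm:LLL}
Consider finitely many events in one of the following settings.
\begin{itemize}
\item Each event is determined by some members of a family of independent variables. Two events are related if they share a variable.
\item We have independent uniformly random bijections, and each event prescribes the images of some elements. Two events are related if they involve a common element of the domain, or of the range, of the same bijection.
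\end{itemize}
Suppose that, for every event, the probabilities of the events related to it (itself included) sum to at most $1/4$. Then with positive probability no event occurs.
\end{thm}

\begin{lem}\label{lem:sample}
Let $m$ be sufficiently large, let $M=m^{3/4}$, and let $m^{-1/10}\le q\le1$. Consider finitely many integer-valued functions $a:\Omega\to[0,\sqrt m]$ on a finite set $\Omega$, at most $2m+2$ of which are nonzero at any one element. Then there is $\Omega'\subseteq\Omega$ such that each of these functions satisfies
\[
a(\Omega')\le2q\max\{a(\Omega),M\},\qquad\text{and}\qquad a(\Omega')\ge q\,a(\Omega)/4\quad\text{if }a(\Omega)\ge2M.
\]
\end{lem}
\begin{proof}
Split the support of each $a$ into at most $a(\Omega)/M+1$ blocks $B$ with $a(B)\le2M$. Put each element into $\Omega'$ independently with probability $q$. By Bernstein's inequality, the event $|a(B\cap\Omega')-qa(B)|>qM/2$ has probability at most
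\[
2\exp\big(-qM/(20\sqrt m)\big)\le2\exp(-m^{3/20}/20).
\]
It is related to at most $2M(2m+2)$ such events, so by Theorem~\ref{thm:LLL} all of them can be avoided. Then $|a(\Omega')-qa(\Omega)|\le q(a(\Omega)+M)/2$, which gives both bounds.
\end{proof}

In the rest of this section and in Theorem~\ref{thm:select}, connectivity is meant in the topological sense, and $(-1)$-connected means nonempty. We recall the following known fact with its short proof.

\begin{lem}[see \cite{Meshulam,Kahle}]\label{lem:clique}
Let $q\ge-1$. If any at most $2q+2$ vertices of a nonempty graph have a common neighbour, then its clique complex is $q$-connected.
\end{lem}
\begin{proof}
We use induction on $q$, the case $q=-1$ being trivial. Cover the complex by the closed stars of its vertices, which are contractible. For $2\le t\le q+2$, an intersection of $t$ stars is a nonempty clique complex in which any at most $2q+2-t$ vertices have a common neighbour. By induction it is $(q-t+1)$-connected. The nerve of the cover has a complete $(2q+1)$-skeleton, so it is $q$-connected. The nerve theorem \cite[Theorem 10.6]{Bjorner} completes the proof.
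\end{proof}

We also need the open form of the KKM theorem (see~\cite{MZ}). It says that open sets $O_i$, indexed by the vertices of a simplex, have a common point provided that each face $I$ is covered by the sets $O_i$ with $i\in I$.

\section{Preliminary results: packings with local guarantees}\label{sec:packings}

\subsection{A covering version of Haxell's condition}

Consider a finite collection of labelled nonempty sets, called {\it pieces}. A {\it packing} is a set of pairwise disjoint pieces. Suppose that every packing {\it serves} certain elements of a finite set $X$. We assume that the empty packing serves nothing, and that a packing serves everything served by any of its subsets.

The following theorem extends Haxell's matchability condition~\cite{Haxell} to a setting in which an element may need many pieces and a piece may help many elements. Its proof builds on the topological method of Aharoni and Haxell~\cite{AH} and Meshulam~\cite{Meshulam}.

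\begin{thm}\label{thm:select}
Let $\mathcal S$ be a union-closed family of nonempty subsets of $X$. For $S\in\mathcal S$, let $\mathcal F_S$ be a set of pieces, where $\mathcal F_S\subseteq\mathcal F_{S'}$ whenever $S\subseteq S'$. Assume that every $S\in\mathcal S$ has the following property:
\begin{quote}
Given a packing in $\mathcal F_S$ that serves no element of $S$, and at most $2|S|$ further members of $\mathcal F_S$, some member of $\mathcal F_S$ is disjoint from all these pieces.
\end{quote}
Then there is a packing that serves at least one element of every $S\in\mathcal S$.
\end{thm}
\begin{proof}
We may assume $\mathcal S\ne\emptyset$. We identify a poset with its order complex. Let $M_S$ be the poset, under inclusion, of the packings in $\mathcal F_S$ that serve an element of $S$. Note that $M_S\subseteq M_{S'}$ for $S\subseteq S'$.

We claim that $M_S$ is $q$-connected for $q=|S|-1$. The packings in $\mathcal F_S$ form a clique complex. By the assumption and Lemma~\ref{lem:clique}, the link of each packing outside $M_S$ is $q$-connected. For the empty packing, this says that the poset of all nonempty packings in $\mathcal F_S$ is $q$-connected. Delete from this poset the packings outside $M_S$, one at a time, in order of increasing size. When a packing is deleted, the elements comparable with it are exactly its proper supersets, and these form the barycentric subdivision of its link. So the complex before the deletion arises from the complex after it by attaching a cone over a $q$-connected subcomplex. This does not affect $q$-connectedness, and the claim follows.

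A chain in $\mathcal S$ with largest member $S$ has dimension at most $|S|-1$. By the claim and induction over the skeleta, there is a continuous map $f$ from $\mathcal S$ to the poset of all nonempty packings that sends each such chain into $M_S$.

Let $\Sigma$ be the simplex with vertex set $\mathcal S$. Sending a face $I$ to $\bigcup I$ defines a simplicial map from the barycentric subdivision of $\Sigma$ to $\mathcal S$. Let $g$ be this map followed by $f$. For $x\in\Sigma$, let $\mathcal P(x)$ be the largest packing of the chain whose relative interior contains $g(x)$. The sets
\[
O_S=\{x\in\Sigma:\mathcal P(x)\text{ serves an element of }S\}
\]
are open, since they are preimages of unions of open stars. If $x$ lies in a face $I$, then $\mathcal P(x)\in M_{\bigcup I}$, so $x\in O_S$ for some $S\in I$. By the KKM theorem some $x$ lies in every $O_S$, and $\mathcal P(x)$ is the required packing.
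\end{proof}

\subsection{Saturating all but a sparse set of vertices}

Throughout the rest of this section and the next one, $H$ is a graph with vertex set $V$. We write $d=d_H$, $\delta=\delta(H)$, and $\vol(A)=\sum_{v\in A}d(v)$. Let $e(A,B)$ be the number of arcs of $H$ with tail in $A$ and head in $B$. A set $W\subseteq V$ is {\it $\eps$-thin} if
\[
e(A\cap W,B)\le\frac\eps8\sqrt{\vol(A)\vol(B)}\qquad\text{for all }A,B\subseteq V.
\]

\begin{lem}\label{lem:thin}
If $p$ is an integer with $\delta\ge p\ge128/\eps^2$, then $V$ can be partitioned into $p$ sets that are $\eps$-thin.
\end{lem}
\begin{proof}
Let $\omega(y,y')$ be the sum of $1/d(x)$ over the common neighbours $x$ of $y$ and $y'$. Then $\sum_{y'}\omega(y,y')=d(y)$ and $\omega(y,y)\le d(y)/p$. Choose a partition into $p$ possibly empty parts that minimizes the total weight of the pairs of distinct vertices lying in a common part. Moving one vertex does not decrease this weight, so $\sum_{y'\in W}\omega(y,y')\le2d(y)/p$ for each part $W$ and each $y\in W$. Hence
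\[
\sum_{x\in V}\frac{e(A\cap W,\{x\})^2}{d(x)}=\sum_{y,y'\in A\cap W}\omega(y,y')\le\frac2p\vol(A).
\]
The Cauchy--Schwarz inequality now shows that $W$ is $\eps$-thin.
\end{proof}

Suppose that $n\ge1$ branches of a tree $T$ have been marked. A {\it slot} is a pair consisting of an embedding of $T$ and a marked branch. We say that the slot is {\it at} the image of the base of the branch.

\begin{lem}\label{lem:saturate}
Let $T$ be a tree of size $m$ with $n$ marked branches whose bases lie in one partite set. Let $\delta\ge10m/\eps$, let $W$ be $\eps$-thin, and let $H'$ be a factor of $H$. Then there are edge-disjoint embeddings of $T$ in $H'-W$, a set $U\subseteq V$, and a set $D$ of arcs of $H'$ such that
\begin{itemize}
\item there are at least $\eps n\,d(y)/(20m)$ slots at each $y\in U$;
\item each $y\notin U$ is the head of at most $\eps d(y)$ arcs of $D$;
\item each $w\in V$ is the tail of at most $\eps d(w)$ arcs of $H'$ outside $D$.
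\end{itemize}
\end{lem}
\begin{proof}
Call a nonempty set of arcs of $H'$ {\it dense} if each of its tails $w$ is the tail of at least $\eps d(w)$ of its arcs, and each of its heads $y$ is the head of at least $\eps d(y)$ of its arcs. The sets of heads of dense arc sets form a union-closed family $\mathcal S$. Let $\mathcal F_S$ consist of the embeddings of $T$ in $H'-W$ with all slots at vertices of $S$, regarded as labelled edge sets. A packing serves $y$ if it has at least $\eps n\,d(y)/(20m)$ slots at $y$.

We check the hypothesis of Theorem~\ref{thm:select}. Let $E$ be a dense arc set with set of heads $S$ and set of tails $A$. Put $N=\max\{\vol(A),\vol(S)\}$, so that $|E|\ge\eps N$. A packing in $\mathcal F_S$ serving no element of $S$ has fewer than $\eps N/(20m)$ members. Together with $2|S|$ further pieces, it occupies at most $\eps N/10+4m|S|\le\eps N/2$ arcs. Delete these arcs from $E$, and also the at most $\eps N/4$ arcs of $E$ meeting $W$.

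As long as some tail has fewer than $m$ outgoing arcs, or some head has fewer than $m$ incoming arcs, delete those arcs. This costs at most $m(|A|+|S|)\le\eps N/5$ arcs, so some arcs survive. In the surviving arcs we embed $T$ greedily, sending the partite set containing the bases to heads and the other partite set to tails. This is the required piece.

Let $U$ be the set of vertices served by the packing given by Theorem~\ref{thm:select}. The arcs with heads outside $U$ contain no dense set. They can therefore be removed in steps of two kinds. A step of the first kind removes all remaining arcs with a given tail $w$, when there are fewer than $\eps d(w)$ of them. A step of the second kind removes all remaining arcs with a given head $y$, when there are fewer than $\eps d(y)$ of them. Let $D$ consist of all arcs of $H'$ except those removed in steps of the first kind.
\end{proof}

\subsection{Attaching rooted trees}

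In the next lemma, a {\it task} consists of a rooted tree and a vertex of $H$ at which its root must be placed.

\begin{lem}\label{lem:attach}
Let $\delta\ge100m$, $m^{-1/2}\le\beta\le1$, and $1\le k\le m$. Let $H'$ be a factor of $H$ with $d_{H'}\ge d/2$. Consider tasks whose trees have size at most $k$ and maximum degree at most $\sqrt m$, with at most $\beta d(y)/(100k)$ tasks rooted at each vertex $y$. Suppose that the tasks are divided into groups of at most $m/k$ tasks, and that each group has at most $m+1$ forbidden vertices.

Then the trees can be embedded edge-disjointly in $H'$ at their roots, using at most $\beta d(v)$ edges at each vertex $v$, so that within each group the images of the non-root vertices are distinct and not forbidden.
\end{lem}
\begin{proof}
We ignore trees without edges. Give each vertex $v$ a supply of $\lfloor\beta d(v)\rfloor$ tokens. A piece for a task comes from an embedding of its tree in $H'$, with the prescribed root, whose non-root vertices are not forbidden. The piece consists of the edges used, one token of $v$ for each edge used at $v$, and the pairs $(\Gamma,v)$, where $\Gamma$ is the group of the task and $v$ is the image of a non-root vertex. A packing serves the tasks for which it contains a piece.

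For every nonempty set $S$ of tasks, let $\mathcal F_S$ be the set of their pieces. By Theorem~\ref{thm:select}, it suffices to find a member of $\mathcal F_S$ disjoint from at most $2|S|$ given members.

Let $Z_0$ be the set of vertices $v$ at which the given pieces use at least $\beta d(v)/2$ tokens. Then $\vol(Z_0)\le8k|S|/\beta$, and every other vertex has at least $\sqrt m$ free tokens. Delete $Z_0$ and the edges of the given pieces from $H'$. Then repeatedly delete vertices of degree less than $10m$, and let $Z_1$ be the set of these vertices. Counting the edges at $Z_1$ gives
\[
\vol(Z_1)/2\le20m|Z_1|+4k|S|+\vol(Z_0),
\]
so $\vol(Z_1)\le40k|S|/\beta$. Thus fewer than $|S|/2$ tasks are rooted in $Z_0\cup Z_1$.

Call a group crowded if the number of given pieces belonging to it is more than four times its number of tasks in $S$. At most $|S|/2$ tasks of $S$ lie in crowded groups. Hence some task of $S$ has a surviving root and a group that is not crowded. The given pieces of that group have at most $4m$ non-root vertices. The surviving graph has minimum degree at least $10m$, so we can embed the tree greedily while avoiding these vertices and the forbidden ones.
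\end{proof}

\section{Bushy trees: partial copies with prescribed sockets}\label{sec:sockets}

A {\it partial copy} of $T$ is an embedding of a tree obtained from $T$ by omitting some of its leaves, possibly none. Each omitted leaf gives a {\it socket} at the image of its neighbour. In this section we show that the positions of the sockets can be prescribed. This is the only place where bushiness is used.

\begin{thm}\label{thm:sockets}
For every $\gamma\in(0,1/2]$ there are $K$ and $\lambda>0$ such that the following holds for each $\gamma$-bushy tree $T$ of sufficiently large size $m$. Let $\delta(H)\ge Km$. Let $\mathcal D$ be a set of ordered pairs $(v,u)$ of distinct vertices, with at most $\lambda d(v)$ pairs having first entry $v$, for each $v$.

Then there are edge-disjoint partial copies of $T$ in $H$ whose sockets correspond bijectively to the pairs of $\mathcal D$, such that
\begin{itemize}
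\item the socket corresponding to $(v,u)$ is at $v$;
\item for each partial copy, the second entries $u$ of the pairs corresponding to its sockets are distinct and lie outside that partial copy.
\end{itemize}
\end{thm}
\begin{proof}
We call the pairs {\it demands}. The idea is to let each demand walk to a slot, and then to rebuild the corresponding branch along the walk. Branches of height $h$ become exponentially rare as $h$ grows, but walks of length $h$ will be rarer still.

Put $\xi=\gamma/2$ and
\[
\kappa=\min\Big\{\frac\gamma2,\frac1{20\ln(1/\xi)}\Big\},\quad
\alpha=\min\Big\{\frac{\xi^2}2,e^{-2/\kappa}\Big\},\quad
\eps=\frac\alpha{32},\quad
p=\Big\lceil\frac{128}{\eps^2}\Big\rceil,\quad
\eta=\frac1{30p}.
\]
We take $K$ large and $\lambda\le1$ small in terms of $\gamma$. Constants in $O(\cdot)$ depend only on $\gamma$, and not on $K$ or $\lambda$. Let
\[
r=\lfloor\kappa\ln m\rfloor,\qquad q_h=\eta\xi^h/200,\qquad n_h=\lceil\gamma^{h+1}m/2\rceil .
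\]
For large $m$ we have $r+1\le\gamma\ln m$, $2^r\le\xi^{-r}\le m^{1/20}$, and $\alpha^r\le1/m$. Also $q_h\ge m^{-1/10}$ and $m^{9/10}\le n_h\le\gamma^hm$ for $1\le h\le r$.

By Lemma~\ref{lem:thin}, partition $V$ into $p$ sets that are $\eps$-thin. We treat these sets $W$ in turn. For each one we handle the demands $(v,u)$ with $u\in W$, using at most $3\eta d(z)$ previously unused edges at each vertex $z$. Consequently at least $0.9d(z)$ edges at $z$ are unused at all times. Fix $W$, and from now on consider only its demands.

\medskip\noindent{\bf Step 1: slots.}
For $h=1,\dots,r-1$ in turn, mark $n_h$ independent branches of height $h+1$, as in the definition of a bushy tree, with bases in one partite set. Apply Lemma~\ref{lem:saturate} to the unused edges, obtaining embeddings and sets $U_h$ and $D_h$.

Apply Lemma~\ref{lem:sample} with $q=q_h$ to these embeddings. The functions are, for each vertex, the degree and the number of slots that an embedding has there. We keep only the selected embeddings, declare their edges used, and call their slots {\it $h$-slots}. They use at most $2q_hd(z)$ edges at each vertex $z$, and each $y\in U_h$ carries at least $\eps q_hn_hd(y)/(80m)$ of the $h$-slots. For such a slot $s$, let $V(s)$ be the vertex set of its copy of $T$. Note that $V(s)\cap W=\emptyset$.

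For $h=r$, put $U_r=V$ and let $D_r$ be the set of all arcs. At each vertex $y$ create $\lfloor\eta d(y)/(100m)\rfloor$ formal {\it $r$-slots} $s$, and put $V(s)=\{y\}$. Their copies of $T$ will be built in Step~4.

\medskip\noindent{\bf Step 2: routes.}
Put $U_0=\emptyset$. For $0\le i\le r$, an {\it $i$-route} is a sequence $\rho=(w_i,\dots,w_h;s)$, where $\max\{i,1\}\le h\le r$, $s$ is an $h$-slot at $w_h$, and $w_i\dots w_h$ is a path meeting $V(s)$ only in $w_h$. Write $V(\rho)=V(s)\cup\{w_i,\dots,w_h\}$. For $i\le j\le h$, we say that $\rho$ {\it ends with} the $j$-route $(w_j,\dots,w_h;s)$. We identify $s$ with the $h$-route $(w_h;s)$.

By downward induction on $i$, we define for every $y$ a probability distribution $\nu_{i,y}$ on the $i$-routes starting at $y$. We also define the measure
\[
\mu_i=\sum_{y\in V}g_i(y)\nu_{i,y},\qquad\text{where}\quad
g_i(y)=\begin{cases}d(y)&\text{if }y\in U_i,\\ \eps d(y)&\text{if }y\notin U_i.\end{cases}
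\]
For $y\in U_i$, let $\nu_{i,y}$ be uniform on the $i$-slots at $y$. Thus every $h$-slot $s$ satisfies
\begin{equation}\label{eq:slot}
\mu_h(s)\le\frac{80m}{\eps q_hn_h}\quad\text{if }h<r,\qquad\qquad
\mu_r(s)\le\frac{200m}\eta\quad\text{if }h=r.
\end{equation}
We maintain the inequality
\begin{equation}\label{eq:spread}
\mu_i(\{\rho:z\in V(\rho)\})\le320m\,d(z)/\eps\qquad\text{for all }z\in V.
\end{equation}
For $i=r$, all the distributions are already defined and the left side equals $d(z)$.

Suppose that level $i\ge1$ has been defined. Call an arc $wy$ {\it bad} if $\nu_{i,y}(\{\rho:w\in V(\rho)\})>1/2$. Since $g_i\ge\eps\delta$, inequality \eqref{eq:spread} shows that at most $640m\,d(w)/(\eps^2\delta)\le d(w)/10$ bad arcs have tail $w$. So each $w$ is the tail of at least $d(w)/2$ arcs of $D_i$ that are unused and not bad.

Apply Lemma~\ref{lem:sample} with $q=q_i$ to all these arcs, with the functions that count out-degrees and in-degrees. We obtain an arc set $B_i$ with
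\[
q_id(w)/8\le d^+_{B_i}(w)\le2q_id(w)\qquad\text{and}\qquad d^-_{B_i}(w)\le2q_ig_i(w)\qquad\text{for all }w.
\]
Declare its edges used. For $w\notin U_{i-1}$, define $\nu_{i-1,w}$ by the following experiment. Choose an arc $wy\in B_i$ uniformly, choose $\rho$ according to $\nu_{i,y}$ conditioned on $w\notin V(\rho)$, and output the $(i-1)$-route $w\rho$. For an $i$-route $\rho$ starting at $y$, we then have
\begin{equation}\label{eq:step}
\mu_{i-1}(w\rho)\le\frac{16\eps}{q_i}\,\nu_{i,y}(\rho)\le\frac{16}{q_i\delta}\,\mu_i(\rho).
\end{equation}
The left side is nonzero for at most $2q_ig_i(y)$ vertices $w$. Hence the first inequality gives $\sum_w\mu_{i-1}(w\rho)\le\alpha\mu_i(\rho)$.

To verify \eqref{eq:spread} at level $i-1$, fix $z$. If $i>1$, then at most $2q_{i-1}d(z)$ copies carrying $(i-1)$-slots contain $z$, so by \eqref{eq:slot} these slots contribute at most $160m\,d(z)/\eps$. Routes $w\rho$ with $w=z$ contribute at most $\eps d(z)$. Those with $z\in V(\rho)$ contribute at most $320\alpha m\,d(z)/\eps$. As $\alpha\le1/4$, the induction is complete.

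Iterating the bound on $\sum_w\mu_{i-1}(w\rho)$, we find that for $i\le j$ and every set $Y$ of $j$-routes,
\begin{equation}\label{eq:decay}
\mu_i(\{\rho:\rho\text{ ends with a member of }Y\})\le\alpha^{j-i}\mu_j(Y).
\end{equation}

\medskip\noindent{\bf Step 3: choosing compatible routes.}
Fix $u\in W$, and let $p_i$ be the maximum of $\nu_{i,w}(\{\rho:u\in V(\rho)\})$ over $w\ne u$. The copies from Step~1 avoid $W$, so $p_r=0$ and $p_{i-1}\le8/(q_i\delta)+2p_i$. Therefore $p_0\le2^{r+3}/(q_r\delta)\le1/2$.

Independently for every demand $(v,u)$, choose a $0$-route $\rho=(w_0,\dots,w_h;s)$ according to $\nu_{0,v}$ conditioned on $u\notin V(\rho)$. Its distribution is at most $2\nu_{0,v}$. The sum of these distributions over all demands is thus at most $(2\lambda/\eps)\mu_0$. Call $u,w_0,\dots,w_{h-1}$ the {\it new vertices} of the demand. Two demands {\it conflict} if
\begin{enumerate}
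\item[(a)] they have the same slot, or
\item[(b)] their paths share an edge, or
\item[(c)] their slots belong to the same copy from Step~1 and they share a new vertex.
\end{enumerate}
Fix a demand and its route $(w_0,\dots,w_h;s)$. We bound the expected number of other demands in conflict with it.

By \eqref{eq:decay}, type (a) contributes at most $(2\lambda/\eps)\alpha^h\mu_h(s)$. By \eqref{eq:slot} this is $O(\lambda)$, using $\alpha\le\xi^2/2$ when $h<r$ and $\alpha^rm\le1$ when $h=r$.

The sets $B_j$ are edge-disjoint. So the edge $w_{j-1}w_j$ can occur in another route only as its $j$th edge, in one of two directions. By \eqref{eq:step} and \eqref{eq:decay}, type (b) contributes at most
\[
\frac{2\lambda}\eps\sum_{j=1}^h\alpha^{j-1}\frac{32\eps}{q_j}=O(\lambda).
\]

For type (c) we have $h<r$. Let $Y$ be the set of slots of the copy containing $s$, so that $\mu_h(Y)\le80m/(\eps q_h)$. Fix one of the $h+1$ new vertices $z$. For each $v'$ there is at most one demand $(v',z)$. By \eqref{eq:decay}, the expected number of these demands with slot in $Y$ is at most $2\alpha^h\mu_h(Y)/(\eps\delta)$.

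Next, for $0\le j<h$, consider the demands whose route $(w'_0,\dots,w'_h;s')$ has $s'\in Y$ and $w'_j=z$. We apply \eqref{eq:decay} between levels $0$ and $j$, then \eqref{eq:step}, and then \eqref{eq:decay} between levels $j+1$ and $h$. The expected number of these demands is at most
\[
\frac{2\lambda}\eps\cdot\alpha^j\cdot\frac{16}{q_{j+1}\delta}\cdot\alpha^{h-j-1}\mu_h(Y).
\]
Summing over $z$ and $j$, type (c) contributes $O\big((h+1)^2(\alpha/\xi^2)^hm/\delta\big)=O(1/K)$.

By the choice of $K$ and $\lambda$, the probabilities of the conflicts involving any one demand sum to at most $1/8$. Each conflict involves two demands, so Theorem~\ref{thm:LLL} gives a choice of routes without conflicts.

\medskip\noindent{\bf Step 4: rebuilding the branches.}
Consider a demand $(v,u)$ with route $(w_0,\dots,w_h;s)$. If $h<r$, erase from the copy of $s$ the non-base vertices of its branch. If $h=r$, start a new copy, choose a branch of height $r+1$ as in the definition of a bushy tree, and map its base to $w_r$.

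In either case, let $t_ht_{h-1}\dots t_0t_{-1}$ be a longest path of the branch starting at its base. Map $t_j$ to $w_j$ for $0\le j<h$, omit the leaf $t_{-1}$, and reserve $u$ for it. This creates a socket at $w_0=v$. The marked branches are independent and there are no conflicts. Hence all the resulting maps are injective and edge-disjoint, and the reserved vertices of each copy are distinct and lie outside it.

It remains to embed the missing subtrees. We use Lemma~\ref{lem:attach} on the unused edges, with one group for each copy, always forbidding the current and the reserved vertices of that copy.

For $i=1,\dots,r$ in turn, take as tasks the missing subtrees rooted at the vertices $t_{i-1}$ of the routes with $h\ge i$. Each has height at most $i$, and each of its vertices has at most $1/\gamma-1$ children. So its size is at most $k=\gamma^{-i}$. A group has at most $\gamma^im=m/k$ tasks. Distinct tasks rooted at $y$ correspond to distinct arcs of $B_i$ with tail $y$, so there are at most $2q_id(y)$ of them. The lemma therefore applies with $\beta=\eta2^{-i}$.

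Finally, for each route with $h=r$, attach the part of $T$ outside the chosen branch at $w_r$. By the number of $r$-slots, the lemma applies with $k=m$ and $\beta=\eta$.

In total we have used at most $(6\sum_hq_h+2\eta)d(z)\le3\eta d(z)$ edges at each vertex $z$, as promised.
\end{proof}

\section{Orientations with prescribed out-degrees}\label{sec:orient}

In this section $T$ is an arbitrary tree. We show that, after deleting copies of $T$, we can prescribe the out-degrees exactly rather than only modulo $m$. The surplus edges are first collected in highly edge-connected subgraphs. Such subgraphs were used in a different way by Klimo\v sov\'a and Thomass\'e~\cite{KT}.

\begin{thm}\label{thm:orient}
Let $T$ be a tree of size $m$, let $0<\theta\le1/2$, and put $\Lambda=\lceil2m/\theta\rceil$. Let $P,R_1,R_2$ be edge-disjoint graphs on a vertex set $V$. Assume that $R_1$ and $R_2$ are even, $R_1$ is $(3m-3)$-edge-connected, and $R_2$ is connected. Let $t:V\to\mathbb Z$ satisfy $t(V)\equiv|E(P)|\pmod m$ and
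\[
\theta d_P(v)+2\Lambda\le t(v)\le d_P(v)/2\qquad\text{for all }v.
\]
Then we can delete edge-disjoint copies of $T$ from $P$ so that the rest of $P\cup R_1\cup R_2$ has an orientation with out-degree $t(v)+d_{R_1\cup R_2}(v)/2$ at each vertex $v$.
\end{thm}
\begin{proof}
A {\it sharing} of a graph gives the two ends of each edge nonnegative shares with sum $1$. The {\it total} $x(v)$ of a vertex is the sum of its shares. By the integrality of network flows, a sharing with integer totals yields an orientation with these totals as out-degrees.

Call a sharing of a factor of $P$ {\it feasible} if $x(v)\ge t(v)$ for all $v$, and call $x(v)-t(v)$ the {\it surplus} of $v$. Splitting every edge equally is feasible for $P$. Let $P'$ be obtained from $P$ by deleting as many edge-disjoint copies of $T$ as possible, subject to having a feasible sharing.

\medskip\noindent{\bf Step 1: collecting the surplus.}
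Call a feasible sharing of $P'$ {\it optimal} if it minimizes the sum of $\max\{0,\theta-\sigma\}$ over all its shares $\sigma$. An edge is {\it flat} if both its shares are at least $\theta$. Let $E_0$ be inclusion-maximal among the sets of flat edges of optimal sharings. Let $Q_1,\dots,Q_n$ be the maximal $\Lambda$-edge-connected subgraphs of $(V,E_0)$ with at least two vertices. They are vertex-disjoint. Among the optimal sharings in which all edges of $E_0$ are flat, choose one minimizing the total surplus outside $\bigcup_iV(Q_i)$. Its set of flat edges is exactly $E_0$.

We claim that there is no surplus outside $\bigcup_iV(Q_i)$. Suppose that a vertex $v$ outside has positive surplus. Let $X$ be the set of vertices reachable from $v$ by a path in which every edge has share greater than $\theta$ at its earlier end. Shifting a small amount forward along such a path moves surplus from $v$ to the last vertex. It preserves feasibility, optimality, and the flatness of flat edges. Hence $X$ meets no $Q_i$.

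Every edge $ab$ of $P'[X]$ is flat. Indeed, if its share at $b$ were less than $\theta$, then shifting along a path from $v$ to $a$ and on to $b$ would contradict optimality. Moreover, an edge leaving $X$ has share at most $\theta$ at its end in $X$. So for each $w\in X$,
\[
t(w)\le x(w)\le\theta d_P(w)+d_{P'[X]}(w).
\]
Thus $P'[X]$ has minimum degree at least $2\Lambda$. It contains a $\Lambda$-edge-connected subgraph with at least two vertices, since otherwise repeated splitting along small cuts would show that it has at most $(\Lambda-1)(|X|-1)$ edges. This subgraph lies in some $Q_i$, a contradiction. The claim follows.

Each $Q_i$ contains a copy of $T$, because $\delta(Q_i)\ge m$. Its edges are flat, and $\theta(\Lambda-m)\ge m$. The max-flow min-cut theorem therefore gives the following property.
\begin{quote}
$(*)$ Even after a copy of $T$ is deleted from $Q_i$, we can move any total amount of at most $m$ between prescribed vertices of $Q_i$ by changing only the shares inside $Q_i$.
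\end{quote}
Let $a_i$ be the total surplus of $Q_i$. If $a_i\ge m$, we could delete a copy of $T$ from $Q_i$ and restore feasibility by $(*)$, contrary to the choice of $P'$. Hence $0\le a_i<m$. Also $\sum_ia_i=|E(P')|-t(V)$ is an integer multiple of $m$.

\medskip\noindent{\bf Step 2: rounding the surplus.}
Pick a vertex $z_i$ in each $Q_i$, and mark one occurrence of it on an Euler tour of $R_2$. Number the $Q_i$ in the order of these occurrences. Put $A_i=a_1+\dots+a_i$, $A_i'=\lfloor A_i+1/2\rfloor$, and $a_i'=A'_i-A'_{i-1}$, where $A'_0=0$. Then $a'_i\in\{0,\dots,m\}$ and $A'_n=A_n$.

Split the edges of $R_2$ equally, and for $i<n$ shift the amount $A_i-A_i'\in[-1/2,1/2]$ along the tour from $z_i$ to $z_{i+1}$. In the resulting sharing of $R_2$, the total of $z_i$ is $d_{R_2}(z_i)/2+a_i'-a_i$. The total of every other vertex $v$ is $d_{R_2}(v)/2$.

By Theorem~\ref{thm:mod}, we can orient $R_1$ so that $b(v)=d^+_{R_1}(v)-d_{R_1}(v)/2$ lies in $(-m,m)$, and is congruent modulo $m$ to $-a'_i$ at $z_i$ and to $0$ elsewhere. Thus $b$ vanishes outside $\{z_1,\dots,z_n\}$, and $a''_i=a'_i+b(z_i)$ belongs to $\{0,m\}$. We regard this orientation as a sharing that gives each edge to its tail.

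Combine the three sharings, and measure the surplus against $t+d_{R_1\cup R_2}/2$. The only change in the surplus is the addition of $a''_i-a_i$ at each $z_i$. So the total surplus of $Q_i$ is now $a_i''$, and its positive surpluses sum to at most $m$. Delete a copy of $T$ from every $Q_i$ with $a''_i=m$. Each $Q_i$ then has total surplus zero, and by $(*)$ we can make every surplus zero. This sharing has the required integer totals.
\end{proof}

\section{Graphs with linear edge-connectivity: $T$-edge-decompositions}\label{sec:final}

\subsection{Bushy trees}

We now combine Theorems~\ref{thm:sockets} and~\ref{thm:orient}. We use two families of partial copies. The second takes care of the few edges that the first may be unable to accept.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:BHLMT}, we may assume that $m$ is large in terms of $\gamma$. Take $K$ and $\lambda$ from Theorem~\ref{thm:sockets}, where we may assume $\lambda\le1/10$. Let $C$ be large in terms of them, and let $G$ be a $Cm$-edge-connected graph of size divisible by $m$ with vertex set $V$.

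Take $R_1$ and $R_2$ from Lemma~\ref{lem:R} with $\zeta=\lambda/10$, and put $R=R_1\cup R_2$. By alternating along Euler tours, every graph $F$ splits into two factors with degrees at least $d_F(v)/2-1$. Doing this twice, we split $G-E(R)$ into four factors $H_1,\dots,H_4$ with degrees at least $d_G(v)/5$.

Put $a(v)=\lfloor\lambda d_G(v)/5\rfloor\ge100m$. Apply Theorem~\ref{thm:sockets} to $H_1$, with $a(v)$ arbitrary pairs having first entry $v$. This gives a family $\mathcal A$ of partial copies with exactly $a(v)$ sockets at each $v$.

Call a pair $(v,u)$ of distinct vertices {\it heavy} if more than $a(v)/20$ of the sockets of $\mathcal A$ at $v$ belong to partial copies containing $u$. The number $b(v)$ of heavy pairs with first entry $v$ is at most $20m\le a(v)$. Apply Theorem~\ref{thm:sockets} to $H_2$ and the heavy pairs, obtaining a family $\mathcal B$.

Let $P$ consist of the edges of $G$ outside $R$, $\mathcal A$, and $\mathcal B$, and let $t=a+b-d_R/2$. Since $P$ contains $H_3\cup H_4$,
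\[
\lambda d_G(v)/10\le t(v)\le2\lambda d_G(v)/5\le d_P(v)/2.
\]
The numbers of edges and sockets of each partial copy sum to $m$. Hence $|E(P)|+|E(R)|\equiv a(V)+b(V)$, that is, $|E(P)|\equiv t(V)\pmod m$. As $C$ is large, Theorem~\ref{thm:orient} applies with $\theta=\lambda/20$. After deleting copies of $T$ from $P$, we obtain an orientation of the rest of $P\cup R$ with out-degree $a(v)+b(v)$ at each $v$. It remains to put these arcs into the sockets at their tails without repeating a vertex in any copy.

First, put each arc $vu$ for which $(v,u)$ is heavy into the corresponding socket of $\mathcal B$. By Theorem~\ref{thm:sockets}, no vertex is repeated. Next, fill the other sockets of $\mathcal B$ one at a time. When a socket at $v$ is to be filled, more than $a(v)>m$ arcs with tail $v$ are still free, so one of them has its head outside the current copy. Afterwards exactly $a(v)$ arcs with tail $v$ remain, and none of them is heavy.

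Independently for each $v$, choose a uniformly random bijection between these arcs and the sockets of $\mathcal A$ at $v$. There are two kinds of bad events:
\begin{itemize}
\item A given socket at $v$ receives a given arc whose head lies in its partial copy. This has probability $1/a(v)$.
\item Two given sockets of one partial copy, at distinct vertices $v$ and $v'$, receive given arcs with a common head. This has probability $1/(a(v)a(v'))$.
\end{itemize}
Sockets at the same vertex receive distinct heads because $G$ is simple.

For a fixed socket, the events of each kind involving it have total probability at most $1/100$. For a fixed arc with tail $v$, the events of the first kind have total probability at most $1/20$, since the arc is not heavy. It is involved in at most $a(v)m$ events of the second kind, and these have total probability at most $1/100$. Every event involves at most two sockets and two arcs, and $2(0.02+0.06)<1/4$. By Theorem~\ref{thm:LLL}, some choice of the bijections avoids all bad events. The completed members of $\mathcal A$ and $\mathcal B$, together with the deleted copies, form a $T$-edge-decomposition of $G$.
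\end{proof}

\subsection{Almost all trees}

It remains to check that the trees in Corollary~\ref{cor:main} are bushy.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $T$ be a uniformly random tree on $n=m+1$ labelled vertices. For $1\le h\le(\ln m)/10$, let $X_h$ count the branches that are paths of length $h$. Any two of them are independent, as otherwise $T$ would be a path of length less than $2h$. Writing $(n)_j=n(n-1)\cdots(n-j+1)$, Cayley's formula gives
\begin{align*}
\mathbb E X_h&=\frac{(n)_h(n-h)^{n-h-1}}{n^{n-2}}=\big(1+O(h^2/n)\big)ne^{-h},\\
\mathbb E\big[X_h(X_h-1)\big]&=\frac{(n)_{2h}(n-2h)^{n-2h}}{n^{n-2}}=\big(1+O(h^2/n)\big)n^2e^{-2h}.
\end{align*}
By Chebyshev's inequality, the event $X_h<\mathbb EX_h/2$ has probability $O((e^h+h^2)/n)$. These probabilities sum to $o(1)$, and $\mathbb EX_h/2\ge10^{-h}m$ for large $m$.

By the Pr\"ufer code, each degree is distributed as $1+\mathrm{Bin}(n-2,1/n)$. So $\Delta(T)>\sqrt m$ has probability at most $n/\lfloor\sqrt m\rfloor!=o(1)$. Hence $T$ is $\frac1{10}$-bushy with probability $1-o(1)$.

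A complete $k$-ary tree of depth $D$ has size $m\le2k^D$. For every $h\le D$ it has $k^{D-h+1}\ge k^{-h}m$ independent branches of height $h$. Since $\ln m\le2D\ln k\le(k+1)D$, it is $\frac1{k+1}$-bushy as soon as $k+1\le\sqrt m$. The finitely many smaller trees are covered by Theorem~\ref{thm:BHLMT}.

Both assertions now follow from Theorem~\ref{thm:main} and the bound $k_T\ge m-1$ from the introduction.
\end{proof}

\begin{remark}\label{rem:end}
We leave open whether $k_T=O(m)$ holds for all trees. The proof above gives a linear bound for any class of trees satisfying the conclusion of Theorem~\ref{thm:sockets} with fixed $K$ and $\lambda$. That conclusion forces $T$ to have at least $\lambda m$ leaves when $m$ is large, so trees with few leaves need a different argument. We do not know whether linearly many leaves suffice for it.
\end{remark}

\end{document}
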